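# DIFFERENTIAL EQUATIONS DRIVEN BY FRACTIONAL BROWNIAN MOTION: A CALCULUS IN LAW FOR $H\le 1/4$

Claude

*Autonomous unpublished manuscript*

We find the limit in law of the Wong–Zakai approximations of differential equations driven by a multidimensional fractional Brownian motion $B$ with Hurst index $H\le 1/4$, when the Lie brackets of the vector fields have the critical size. The limit is driven both by $B$ and by an independent Brownian motion, and larger brackets destroy tightness. A companion theorem treats discrete schemes for every $H<1/2$. As applications, we obtain the exact order and the limit law of every iterated integral of $B$, and we solve the differential equation associated with the midpoint integral of Burdzy–Swanson and Nourdin–Réveillac.

## 1. Introduction

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion indexed by $\mathbb R$, with independent components and Hurst index $H\in(0,\frac12)$. Fix a smooth, even, compactly supported function $\rho$ with integral one, and put $B(t,\delta)=\int B_{t+\delta s}\,\rho(s)\,ds$. Given smooth vector fields $V_i,b$ on $\mathbb R^N$, consider
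$$\partial_tY^\delta_t=\sum_{i=1}^d V_i(Y^\delta_t)\,\partial_tB^i(t,\delta)+b(Y^\delta_t),\qquad Y_0^\delta=y_0,\quad t\in[0,T].\tag{1.1}$$
For $H\le\frac14$, set
$$\varepsilon=\varepsilon_\delta=\delta^{1/2-2H}\ \text{ if }H<\tfrac14,\qquad \varepsilon=\varepsilon_\delta=|\log\delta|^{-1/2}\ \text{ if }H=\tfrac14.$$
The following is known about the limit $\delta\to0$.

- If $H>\frac14$, then $Y^\delta$ converges to the solution of a rough differential equation [4, 7].
- If the $V_i$ commute, then $Y^\delta$ converges for every $H$, by the method of Doss and Sussmann [5, 18].
- If $H\le\frac14$, the Lévy area is of order $1/\varepsilon$, and after normalization it tends to a Brownian motion $W$ independent of $B$ (see Unterberger [20] for $H<\frac14$). Hairer [8] proved that, if the $V_i$ are multiplied by $\sqrt\varepsilon$, then $Y^\delta$ converges in law to a diffusion driven by $W$ alone.

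Moreover, for $d\ge2$ and $H\le\frac14$, no rough path above $B$ is a local function of its increments [3, 9].

An independent Brownian motion also appears in Riemann sums. For $d=1$ and $H=\frac14$, Nourdin and Réveillac [15] and Burdzy and Swanson [2] proved that the midpoint sums for $\int_0^1 f'(B)\,dB$ converge in law to
$$f(B_1)-f(0)-\frac{\kappa_\star}{2}\int_0^1f''(B_s)\,dW_s,\qquad \kappa_\star^2=2\sum_{r\in\mathbb Z}(-1)^r\varrho(r)^2.\tag{1.2}$$
Here $\varrho(r)=\frac12(|r+1|^{2H}+|r-1|^{2H}-2|r|^{2H})$. This formula was put forward in [15] as a first step toward a stochastic calculus for $B$. It was later extended to other rules, indices and integrands [1, 12, 14, 16].

In those results the integrand is given in advance, so $W$ does not act on it. In Hairer's theorem $W$ does act on the solution, but $B$ has disappeared. Our purpose is to obtain differential equations in which the two noises are present and interact.

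We first say what such an equation means. Write $[V,V']=DV'\,V-DV\,V'$, and $\Theta^*V=(D\Theta)^{-1}V\circ\Theta$ for a diffeomorphism $\Theta$. Let $U_1,\dots,U_d$ be complete commuting vector fields, and let $\Phi_x$ be the time-one flow of $\sum x^iU_i$. For a Brownian motion $(W^\alpha)$ independent of $B$, the equation
$$dY=\sum_iU_i(Y)\circ dB^i+\sum_\alpha A_\alpha(Y)\circ dW^\alpha+b(Y)\,dt,\qquad Y_0=y_0,\tag{1.3}$$
means that $Y_t=\Phi_{B_t}(Z_t)$, where
$$dZ=\sum_\alpha(\Phi_{B_t}^*A_\alpha)(Z)\circ dW^\alpha+(\Phi_{B_t}^*b)(Z)\,dt,\qquad Z_0=y_0.\tag{1.4}$$
Given $B$, this is an ordinary Stratonovich equation. *We always assume that the limiting equation does not explode on $[0,T]$.* This is automatic if all its vector fields are in $C_b^\infty$, or if all are linear.

Now let the vector fields in (1.1) depend on $\delta$.

*Hypothesis* $(\mathrm H_1)$. Put $K^\delta_{ij}=\varepsilon^{-1}[V_i^\delta,V_j^\delta]$. The derivatives of each order $\ge1$ of $V^\delta_i$, $K^\delta_{ij}$ and $b^\delta$ are bounded uniformly in $\delta$, and these fields converge pointwise to limits $U_i$, $K_{ij}$ and $b$.

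The convergence then holds in $C^\infty_{\rm loc}$, and the $U_i$ commute. Here is our first main result.

**Theorem 1.1.** *Let $H\le\frac14$ and assume $(\mathrm H_1)$. Then $(B,Y^\delta)$ converges in law, for the uniform topology, to $(B,Y)$, where*
$$dY=\sum_iU_i(Y)\circ dB^i+\kappa\sum_{i<j}K_{ij}(Y)\circ dW^{ij}+b(Y)\,dt.\tag{1.5}$$
*The $W^{ij}$ are standard Brownian motions, independent of each other and of $B$. If $H=\frac14$, then $\kappa^2=\frac18$ for every $\rho$. If $H<\frac14$, then*
$$\kappa^2=\frac{\Gamma(2H+1)^2\sin^2(\pi H)}{2\pi}\int_{\mathbb R}|\omega|^{-4H}\hat\rho(\omega)^4\,d\omega,\qquad\hat\rho(\omega)=\int e^{i\omega s}\rho(s)\,ds.$$

Thus only the brackets have to be small, while the vector fields may stay of order one. The choice $V_i^\delta=\sqrt\varepsilon\,V_i$ with $V_i\in C_b^\infty$ gives $U_i=0$, which is the situation of [8].

For an example in which both noises survive, take $d=2$ and roll a sphere of radius $\varepsilon^{-1/2}$ along $B(\cdot,\delta)$. The position $x$ and the frame $(e_1,e_2,\nu)$ obey the linear system
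$$dx=\sum_i e_i\,dB^i,\qquad de_i=-\sqrt\varepsilon\,\nu\,dB^i,\qquad d\nu=\sqrt\varepsilon\sum_i e_i\,dB^i.$$
The bracket is $\varepsilon$ times the rotation of $(e_1,e_2)$. Hence the limiting displacement is $\int_0^te^{i\kappa W_s}dB_s$, in complex notation.

The size of the brackets in $(\mathrm H_1)$ is the largest possible.

**Corollary 1.2.** *Let $H\le\frac14$. Assume $(\mathrm H_1)$ with $\varepsilon_\delta$ replaced by some $\lambda_\delta\le1$ such that $\lambda_\delta/\varepsilon_\delta\to\infty$. If $K_{ij}(y_0)\ne0$ for some $i,j$, then $(Y^\delta)$ is not tight in $C([0,T];\mathbb R^N)$.*

Theorem 1.1 also describes all the iterated integrals of $B$. Given a word $i_1\cdots i_m$, call *selection* a set of disjoint pairs of adjacent positions, each pair carrying two different letters. Let $k$ be the largest size of a selection. A selection of size $k$ splits the word as $j_0^{n_0}\pi_1j_1^{n_1}\cdots\pi_kj_k^{n_k}$ with $n_l\ge0$. Here the $\pi_l$ are the selected pairs, and each remaining block repeats one letter, by maximality. Put $W^{ji}=-W^{ij}$, $s_0=0$ and $s_{k+1}=t$.

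**Corollary 1.3.** *Let $H\le\frac14$. Jointly with $B$ and for finitely many words,*
$$\begin{aligned}&\varepsilon^k\int_{0<t_1<\dots<t_m<t}dB^{i_1}(t_1,\delta)\cdots dB^{i_m}(t_m,\delta)\\&\quad\xrightarrow[\delta\to0]{\rm Law}\ \kappa^k\sum\int_{0<s_1<\dots<s_k<t}\ \prod_{l=0}^k\frac{(B^{j_l}_{s_{l+1}}-B^{j_l}_{s_l})^{n_l}}{n_l!}\circ dW^{\pi_1}_{s_1}\cdots\circ dW^{\pi_k}_{s_k},\end{aligned}$$
*where the sum runs over the selections of size $k$. For $t>0$ the limit is almost surely nonzero.*

The normalization of [8] gives a nonzero limit only when $m=2k$.

We turn to discrete schemes. Let $U_1,\dots,U_d$ be complete commuting vector fields; for $d=1$, commutation is no restriction. Put
$$\Delta_k=B_{(k+1)/n}-B_{k/n},\qquad\xi_k=n^H\Delta_k,\qquad\zeta_k=n^H\big(B_{k/n}-2B_{(k+1/2)/n}+B_{(k+1)/n}\big).$$
Any recursion using the increments of $B$ over the two halves of each step can be written as
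$$Y^n_{k+1}=\Phi_{\Delta_k/2}\circ R_n(\cdot,\xi_k,\zeta_k)\circ\Phi_{\Delta_k/2}(Y_k^n),\qquad Y^n_0=y_0.\tag{1.6}$$
The map $R_n$ is the defect of the scheme, seen from the middle of the step.

*Hypothesis* $(\mathrm H_2)$. There are finitely many polynomials $P_\alpha$ with $E[P_\alpha(\xi_0,\zeta_0)\mid\zeta_0]=0$, vector fields $F_{\alpha,n}\to F_\alpha$ in $C^\infty_{\rm loc}$, and a smooth vector field $G(y,\xi,\zeta)$, polynomial in $(\xi,\zeta)$, such that, with $F_n=\sum_\alpha F_{\alpha,n}(y)P_\alpha(\xi,\zeta)$,
$$R_n(y,\xi,\zeta)=y+n^{-1/2}F_n+n^{-1}\big(G+\tfrac12DF_n\,F_n\big)+o(n^{-1}).$$
The remainder is meant in $C^\infty_{\rm loc}$ with respect to $y$, uniformly for $|\xi|+|\zeta|\le\log n$.

Set $\bar G=E\,G(\cdot,\xi_0,\zeta_0)$, $c_{\alpha\beta}(r)=E[P_\alpha(\xi_0,\zeta_0)P_\beta(\xi_r,\zeta_r)]$ and $\Gamma_{\alpha\beta}=\frac12c_{\alpha\beta}(0)+\sum_{r\ge1}c_{\alpha\beta}(r)$. Our second main result needs no relation between $H$ and the degrees of the $P_\alpha$.

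**Theorem 1.4.** *Let $H<\frac12$ and assume $(\mathrm H_2)$. Then $(B,Y^n_{\lfloor n\cdot\rfloor})$ converges in law, for the uniform topology, to $(B,Y)$, where*
$$dY=\sum_iU_i(Y)\circ dB^i+\sum_\alpha F_\alpha(Y)\circ dW^\alpha+\Big(\bar G+\frac12\sum_{\alpha,\beta}\Gamma_{\alpha\beta}[F_\alpha,F_\beta]\Big)(Y)\,dt,$$
*and $W$ is a Brownian motion independent of $B$ with covariance matrix $\Gamma+\Gamma^{\mathsf T}$.*

For instance, the weighted quadratic variation $n^{-1/2}\sum f(B_{k/n})(\xi_k^2-1)$ at $H=\frac14$ corresponds to $y=(x,s)$, $U=\partial_x$ and
$$F_n=\big(f\,(\xi^2-1)-\tfrac12n^{-1/4}f'\,(\xi^3-\xi)\big)\partial_s,\qquad G=\tfrac18f''\,(\xi^4-\xi^2)\,\partial_s.$$
Since $\bar G=\frac14f''\partial_s$, we recover Theorem 1.1 of [15] for smooth $f$. The next statement concerns true equations.

**Corollary 1.5.** *Let $d=1$, let $\sigma,b\in C_b^\infty(\mathbb R^N;\mathbb R^N)$, and let $W$ be a standard Brownian motion independent of $B$.*

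(a) *Let $H=\frac14$, and consider the midpoint scheme given by $y_1=y_0+\sigma(y_0)B_{1/(2n)}$ and*
$$y_{j+1}=y_{j-1}+\sigma(y_j)\big(B_{(j+1)/(2n)}-B_{(j-1)/(2n)}\big).$$
*Then $(y_{2\lfloor n\cdot\rfloor},y_{2\lfloor n\cdot\rfloor+1})$ converges in law, jointly with $B$, to the solution started at $(y_0,y_0)$ of*
$$\begin{aligned}dY&=\sigma(Y')\circ dB-\tfrac{\kappa_\star}2D\sigma(Y')\sigma(Y)\circ dW,\\ dY'&=\sigma(Y)\circ dB+\tfrac{\kappa_\star}2D\sigma(Y)\sigma(Y')\circ dW.\end{aligned}$$

(b) *Let $H=\frac16$ and $\kappa_3^2=6\sum_{r\in\mathbb Z}\varrho(r)^3$. The Crank–Nicolson scheme*
$$y_{k+1}=y_k+\tfrac12\big(\sigma(y_k)+\sigma(y_{k+1})\big)\Delta_k+\tfrac1{2n}\big(b(y_k)+b(y_{k+1})\big)$$
*converges in law, jointly with $B$, to the solution of*
$$dY=\sigma(Y)\circ dB+\tfrac{\kappa_3}{12}\big(D(D\sigma\,\sigma)\,\sigma\big)(Y)\circ dW+b(Y)\,dt.$$

Formula (1.2) is the case $\sigma(x,s)=(1,f'(x))$ of (a). In general, the midpoint equation has two coupled branches, carried by the even and the odd times. The threshold $\frac16$ in (b) goes back to [13].

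The proof of Theorem 1.1 rests on a change of frame. At each time $t$, we transport the solution along the curve $\ell\mapsto B(t,\ell)$, which has finite length. In the new frame, the equation is linear in the velocities $\partial_tB(t,\ell)$. These are odd under the reflection of time about $t$, whereas their coefficients are essentially even. This symmetry removes all the divergent traces at once, however small $H$ is.

The frame is an analogue of Tao's caloric gauge [19], and ordering by scales also underlies [21]. Centering the weight in order to cancel traces is familiar from [1, 16]. Treating a random vector field as a Banach-valued rough path is borrowed from Kelly and Melbourne [11], and nearest-neighbor bounds are classical for Coulomb gases (see [10]).

Section 2 collects the tools. Section 3 proves a general limit theorem, from which Theorems 1.1 and 1.4 are deduced in Sections 4 and 5.

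## 2. Preliminaries and notation

Constants implied by $\lesssim$ do not depend on $\delta$, $n$, times or scales. For a random vector field, $\|\cdot\|$ denotes the norm of $L^p(\Omega;C^m)$, and an estimate involving it is meant for all $p$ and $m$. We set
$$X(t,\ell)=B(t,\ell)-B(0,1),\qquad X_t=B_t-B(0,1).$$
Since $B_t=X_t-X_0$, one may replace $B$ by $X$ in (1.4) and in $Y_t=\Phi_{B_t}(Z_t)$, provided that $Z_0=\Phi_{-X_0}(y_0)$.

For compactly supported signed measures $\mu,\mu'$ of total mass zero,
$$E\Big[\int B^i\,d\mu\int B^i\,d\mu'\Big]=-\frac12\iint|s-s'|^{2H}\mu(ds)\,\mu'(ds').\tag{2.1}$$

**Lemma 2.1.** *Let $g=\ell^{-H}\int B^i_{t+\ell s}\,\mu(ds)$ and $g'=\ell'^{-H}\int B^i_{t'+\ell's}\,\mu'(ds)$, with $\mu,\mu'$ as above and $\ell\le\ell'$. If $\ell=\ell'$, or if $\mu'$ has a bounded density, then*
$$|E[gg']|\lesssim(\ell\ell')^{1-H}(\ell+\ell'+|t-t'|)^{2H-2}.$$
*If $t=t'$ and one measure is odd while the other is even, then $E[gg']=0$.*

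*Proof.* Use (2.1). If $|t-t'|\ge C\ell'$ with $C$ large, apply the mean value theorem in each variable. Otherwise, the case $\ell=\ell'$ is trivial. In the remaining case, $x\mapsto\int|x-\ell's'|^{2H}\mu'(ds')$ has derivative $O(\ell'^{2H-1})$, which gives the bound $(\ell/\ell')^{1-H}$. The last assertion follows from $(s,s')\mapsto(-s,-s')$. $\square$

Let $\mathscr S$ be the set of variables $\psi(B^{i_1}(f_1),\dots,B^{i_l}(f_l))$. Here $\psi\in C_b^\infty$, $B^i(f)=\int B^i_sf(s)\,ds$, and the $f_j\in C_c^\infty$ have integral zero. This set is dense in $L^2(\sigma(B))$.

For $g$ in the first chaos, $D_g$ is the Malliavin derivative in the direction $g$, so that $D_gg'=E[gg']$. Let $I_1,\dots,I_M$ be finite families of such variables, and let ${:}I_a{:}$ be the Wick product of $I_a$. The multiplication and duality formulas [17] give, for $\Lambda\in\mathbb D^\infty$,
$$E\Big[\Lambda\prod_a{:}I_a{:}\Big]=\sum_\pi\prod_{\{g,g'\}\in\pi}E[gg']\ E\Big[\Big(\prod_{g\text{ unpaired}}D_g\Big)\Lambda\Big].\tag{2.2}$$
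The sum is over partial pairings $\pi$ with no pair inside a single family.

We use two facts on rough paths [6, Theorems 3.1 and 8.5].

- Bounds $|t-s|^{1/2}$ and $|t-s|$ in every $L^p$, for the first and second levels, imply moment bounds for the $\gamma$-Hölder norms, for each $\gamma<\frac12$.
- For $\gamma>\frac13$ and $C_b^3$ coefficients, the solution of a rough differential equation is continuous in the initial point and in the Banach-valued $\gamma$-Hölder driver.

## 3. A limit theorem for random differential equations

For each $\delta$, let $m_\delta$ be a finite measure on $[\delta,1]$. For $t\in[0,T]$ and $\ell$ in its support, we are given two $\mathbb R^d$-valued vectors $\xi(t,\ell)$ and $\zeta(t,\ell)$ in the first chaos of $B$. Their coordinates are called the *legs* at $(t,\ell)$.

Let $P_\alpha(t,\ell)$, with $\alpha$ in a finite set, be fixed linear combinations of Wick monomials in these legs, *each monomial containing at least one coordinate of $\xi$*. Let the *weights* $w_\alpha(t,\ell)$ be smooth $\sigma(B)$-measurable vector fields supported in a fixed ball. Put
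$$\mathcal F_\delta(t)=\sum_\alpha\int w_\alpha(t,\ell)P_\alpha(t,\ell)\,m_\delta(d\ell),\qquad\bar P_\alpha(t)=\int P_\alpha(t,\ell)\,m_\delta(d\ell),$$
and $h(\ell,r)=(\ell/(\ell+r))^{1-H}$. We assume the following.

**(A1)** For legs $g$ at $(t,\ell)$ and $g'$ at $(t',\ell')$, and for $f$ as in the definition of $\mathscr S$,
$$|E[gg']|\lesssim h(\ell,|t-t'|)\,h(\ell',|t-t'|),\qquad|E[gB^i(f)]|\lesssim\ell^{1-H}.$$

**(A2)** The weights are smooth in the Malliavin sense. For $k\ge0$ and legs $g_i$ at $(t_i,\ell_i)$,
$$\|D_{g_1}\cdots D_{g_k}w_\alpha(t,\ell)\|\lesssim\prod_{i=1}^k\ell_i^{1-H}(\ell_i+|t-t_i|)^{2H-1}.$$
If $g_i$ is a coordinate of $\xi(t,\ell)$, the $i$th factor can be replaced by $\ell^{1-H}$.

**(A3)** There are smooth compactly supported $A_\alpha(x,z)$ such that $\|w_\alpha(t,\ell)-A_\alpha(X_t,\cdot)\|\lesssim\ell^H+o(1)$, uniformly in $(t,\ell)$.

**(A4)** There are decreasing functions $\varphi=\varphi_\delta$, bounded in $L^2([0,T])$ and tending to zero at each $r>0$, such that, for $\beta\in\{0,H\}$,
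$$\int(\ell+r)^\beta h(\ell,r)\,m_\delta(d\ell)\lesssim(\delta+r)^\beta\varphi(r).$$

**(A5)** The measure $E[\bar P_\alpha(t)\bar P_\beta(t')]\mathbf 1_{t<t'}\,dt\,dt'$ converges weakly to $\Gamma_{\alpha\beta}$ times the measure $dt$ on the diagonal.

**(A6)** The $\mathcal G_\delta(t)$ are $\sigma(B)$-measurable vector fields supported in a fixed ball, with $\|\mathcal G_\delta(t)\|\lesssim1$. For each $t$, $\int_0^t\mathcal G_\delta\to\int_0^t\mathcal G$ in probability in every $C^m$, where $\mathcal G$ is continuous in time. The initial points $Z_0^\delta$ are $\sigma(B)$-measurable and converge in probability to $Z_0$.

For $t_1<\dots<t_M$, let $r_a=\min_{b\ne a}|t_a-t_b|$, with $r_1=T$ if $M=1$. We start with an elementary lemma.

**Lemma 3.1.** *Assume* (A4).

(i) *For every interval $J\subset[0,T]$, the integral of $\prod_a\varphi(r_a)$ over the points $t_1<\dots<t_M$ of $J$ is $\lesssim|J|^{M/2}$.*

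(ii) *Up to a function whose integral tends to zero, $\prod_a\varphi(r_a)$ is bounded by $\prod_{c=1}^{M/2}\varphi(t_{2c}-t_{2c-1})^2$ if $M$ is even, and by zero if $M$ is odd.*

*Proof.* The case $M=1$ is clear. Otherwise, bound $\varphi(r_a)$ by the sum of the values of $\varphi$ at the gaps adjacent to $t_a$, and expand. Each term has the form $\prod_{a<M}\varphi(t_{a+1}-t_a)^{n_a}$, with $n_a\in\{0,1,2\}$ and $\sum n_a=M$. We have $\int_0^{|J|}\varphi^{n}\lesssim|J|^{1-n/2}$ for $n\le2$, so integrating over $t_1$ and the gaps gives (i).

By (A4), $\int_0^T\varphi\to0$. Hence a term in which some $n_a$ equals $1$ has vanishing integral. If no $n_a$ equals $1$, then successively $n_1=2$, $n_2=0$, $n_3=2$, and so on, and $M$ is even. This proves (ii). $\square$

**Theorem 3.2.** *Assume* (A1)–(A6), *and let $\partial_tZ^\delta=(\mathcal F_\delta+\mathcal G_\delta)(t,Z^\delta)$. Then $(B,Z^\delta)$ converges in law to $(B,Z)$, where*
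$$dZ=\sum_\alpha A_\alpha(X_t,Z)\circ dW^\alpha+\frac12\sum_{\alpha,\beta}\Gamma_{\alpha\beta}[A_\alpha,A_\beta](X_t,Z)\,dt+\mathcal G(t,Z)\,dt.\tag{3.1}$$
*Brackets are taken in the variable $z$, and $W$ is a Brownian motion independent of $B$ with covariance matrix $\Gamma+\Gamma^{\mathsf T}$.*

*Proof.* Expand in Fourier series on a large cube and multiply by a cutoff. For $m$ large, this writes every vector field $v$ supported in the given balls as
$$v=\sum_j\lambda_j(v)e_j,\qquad|\lambda_j(v)|\le\|v\|_{C^m},\qquad\sum_j\|e_j\|_{C_b^4}<\infty,$$
with linear forms $\lambda_j$. Let $\mathcal E$ be the $\ell^1$ space with weights $\|e_j\|_{C^4_b}$, and give $\mathcal E\otimes\mathcal E$ the product weights. Then $Z^\delta$ solves
$$dZ^\delta=\sum_je_j(Z^\delta)\,d(x^{\delta,j}+y^{\delta,j}),\qquad x^{\delta,j}_t=\int_0^t\lambda_j(\mathcal F_\delta),\quad y_t^{\delta,j}=\int_0^t\lambda_j(\mathcal G_\delta).$$
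Let $\mathbf x^\delta$ be the canonical rough path above $x^\delta$.

STEP 1. Fix $\Psi\in\mathscr S$ and indices $j_1,\dots,j_M$. For $t_1<\dots<t_M$, put
$$I(t)=E\Big[\Psi\prod_a\lambda_{j_a}(\mathcal F_\delta(t_a))\Big].$$
We claim that, uniformly in the indices,
$$|I(t)|\lesssim\prod_a\varphi(r_a).\tag{3.2}$$

By multilinearity, fix $\alpha_a$, $\ell_a$ and a Wick monomial for each $a$. Apply (2.2) with $\Lambda=\Psi\prod_a\lambda_{j_a}(w_{\alpha_a}(t_a,\ell_a))$. By Leibniz's rule, each unpaired leg differentiates one factor of $\Lambda$. By (A1), (A2) and Hölder's inequality, every resulting term is bounded by a product with one factor for each leg. For a leg at $(t_a,\ell_a)$, this factor is at most a constant times:

- $h(\ell_a,r_a)$, if the leg is paired;
- $\ell_a^{1-H}(\ell_a+r_a)^{2H-1}=(\ell_a+r_a)^Hh(\ell_a,r_a)$, if it acts on $\Psi$, if it acts on another weight, or if it is a $\xi$-leg acting on its own weight;
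- $\ell_a^H\le(\ell_a+r_a)^H$, if it is a $\zeta$-leg acting on its own weight.

In the second case we used $\ell_a+r_a\le1+T$ and $2H<1$.

All these factors are bounded, and each $a$ carries a $\xi$-leg. So the term is $\lesssim\prod_ah(\ell_a,r_a)$, and (3.2) follows from (A4). The same argument shows that a term with an unpaired leg at $t_a$ is, after integration over the scales,
$$\lesssim(\delta+r_a)^H\prod_b\varphi(r_b).\tag{3.3}$$

STEP 2. We prove tightness. By the shuffle identity, even powers of the coordinates of $\mathbf x^\delta_{s,t}$ are sums of iterated integrals over $[s,t]$. Hence (3.2) with $\Psi=1$ and Lemma 3.1(i) give
$$\|x^{\delta,j}_{s,t}\|_{L^p}\lesssim|t-s|^{1/2},\qquad\|x^{\delta,jj'}_{s,t}\|_{L^p}\lesssim|t-s|,$$
uniformly in $j,j',\delta$. The Hölder norms of all coordinates therefore have uniformly bounded moments. The weights of $\mathcal E$ are summable, so the coordinates with a large index contribute uniformly little. Thus $(\mathbf x^\delta)$ is tight among $\mathcal E$-valued $\gamma$-Hölder rough paths, for $\frac13<\gamma<\frac12$.

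STEP 3. We compute the limits of the moments. Fix a subdivision of $[0,T]$ and, for each $a$, one of its intervals $J_a$. Let $\mathcal D=\{t_1<\dots<t_M:\ t_a\in J_a\}$, and put
$$\Gamma_s^{jj'}=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\,\lambda_j(A_\alpha(X_s,\cdot))\,\lambda_{j'}(A_\beta(X_s,\cdot)).$$
For odd $M$, Lemma 3.1(ii) gives $\int_{\mathcal D}I\to0$. For even $M$, we show that
$$\int_{\mathcal D}I(t)\,dt\longrightarrow E\Big[\Psi\int_{s_1<\dots<s_{M/2}}\prod_c\mathbf 1_{J_{2c-1}\cap J_{2c}}(s_c)\,\Gamma_{s_c}^{j_{2c-1}j_{2c}}\,ds\Big].\tag{3.4}$$

Call $\{2c-1,2c\}$ a *couple*. The measure $\prod_c\varphi(t_{2c}-t_{2c-1})^2dt$ has bounded mass, and it concentrates on the configurations in which the gap inside each couple tends to zero. Since $r_a$ is at most the gap of its couple, Lemma 3.1(ii) shows that every term obeying (3.3) has vanishing integral. This disposes of all terms with an unpaired leg.

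The configurations with two couples at distance less than $\eta$ contribute $O(\eta)+o(1)$. On the other configurations, a leg paired outside its couple gives a factor $\lesssim_\eta\ell_a^{1-H}$. This is the bound for a leg acting on $\Psi$, so (3.3) applies again. Letting $\delta\to0$ and then $\eta\to0$, only the complete pairings inside couples remain. Their sum is
$$E[\Lambda]\prod_cE\big[P_{\alpha_{2c-1}}(t_{2c-1},\ell_{2c-1})\,P_{\alpha_{2c}}(t_{2c},\ell_{2c})\big].$$

By (A3), replacing the weights in $\Lambda$ by $A_{\alpha_a}(X_{t_a},\cdot)$ changes $E[\Lambda]$ by $O(\sum_a\ell_a^H)+o(1)$, which is negligible for the same reasons. After integration over the scales, we are left with
$$\sum_{\alpha_1,\dots,\alpha_M}E\Big[\Psi\prod_a\lambda_{j_a}(A_{\alpha_a}(X_{t_a},\cdot))\Big]\prod_cE\big[\bar P_{\alpha_{2c-1}}(t_{2c-1})\bar P_{\alpha_{2c}}(t_{2c})\big].$$
The first expectation is continuous in $t$ and independent of $\delta$. Moreover, $|E[\bar P_\alpha(t)\bar P_\beta(t')]|\lesssim\varphi(|t-t'|)^2$ by (A1) and (A4). So the configurations in which a time is near an endpoint of the subdivision, or two couples are close, have uniformly small mass. Now (3.4) follows from (A5).

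STEP 4. We identify the limit of $\mathbf x^\delta$. The matrix $\Gamma+\Gamma^{\mathsf T}$ is a limit of covariance matrices, so $W$ exists. Define $\mathbf x$ by the Itô integrals
$$x_t^j=\sum_\alpha\int_0^t\lambda_j(A_\alpha(X_s,\cdot))\,dW_s^\alpha,\qquad x_{s,t}^{jj'}=\int_s^tx^j_{s,u}\,dx_u^{j'}+\int_s^t\Gamma_u^{jj'}du.$$
This rough path is weakly geometric, and its signature $S$ solves the Itô equation $dS=S\otimes dx+S\otimes\Gamma_t\,dt$. Given $B$, the signatures over disjoint intervals are independent, and their means are the time-ordered exponentials of $\Gamma_t$. Hence, for even and odd $M$, the limits found in Step 3 are the values for $\mathbf x$ of the quantities that equal $\int_{\mathcal D}I$ for $\mathbf x^\delta$.

By Chen's relation and the shuffle identity, $E[\Psi\,Q(\mathbf x^\delta)]\to E[\Psi\,Q(\mathbf x)]$ for every polynomial $Q$ in finitely many increments of the two levels. Since the $A_\alpha$ are bounded, these increments of $\mathbf x$ have an exponential moment. The method of moments therefore applies under $\Psi\,dP$, normalized, for every positive $\Psi\in\mathscr S$. By density and Step 2, $\mathbf x^\delta$ converges to $\mathbf x$ stably with respect to $\sigma(B)$.

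STEP 5. By (A6) and Kolmogorov's criterion, $y^\delta$ converges in probability in $C^{\gamma'}([0,T];\mathcal E)$ for every $\gamma'<1$. When $\gamma+\gamma'>1$, Young's inequality shows that the rough path above $x^\delta+y^\delta$ is a continuous function of $(\mathbf x^\delta,y^\delta)$. Hence $Z^\delta$ converges stably to the solution $Z$ of the limiting rough equation.

Given $B$, the process $Z$ is adapted to $W$. In the compensated Riemann sums that define it, the Itô part of the second level contributes a martingale whose variance tends to zero with the mesh. So $Z$ solves the Itô equation with noise $\sum A_\alpha\,dW^\alpha$ and drift $\sum\Gamma_{\alpha\beta}DA_\beta\,A_\alpha+\mathcal G$. Its Stratonovich form is (3.1). $\square$

## 4. Proof of Theorem 1.1

In this section we take
$$\xi(t,\ell)=\ell^{1-H}\partial_tB(t,\ell),\qquad\zeta(t,\ell)=\ell^{1-H}\partial_\ell B(t,\ell),\qquad m_\delta(d\ell)=\varepsilon\,\ell^{2H-2}d\ell,$$
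and $P_{ij}=\xi^i\zeta^j-\xi^j\zeta^i$ for $i<j$. The legs have the form of Lemma 2.1, with the odd density $-\rho'$ for $\xi$ and the even density $-(s\rho(s))'$ for $\zeta$. In particular (A1) holds.

STEP 1. We change frame. For fixed $t$, consider the path in $\mathbb R^d$ that goes straight from $0$ to $X(t,1)$, and then follows $X(t,\ell')$ as $\ell'$ decreases from $1$ to $\ell$. Let $\Theta_{t,\ell}$ be the flow of the fields $V_i^\delta$ driven by this path.

Write the path as $s\mapsto\Sigma(t,s)$ and the flow as $\Theta$, so that $\partial_s\Theta=V^\delta_j(\Theta)\,\partial_s\Sigma^j$, with summation over repeated indices. The quantity $e=\partial_t\Theta-V_i^\delta(\Theta)\,\partial_t\Sigma^i$ vanishes at $s=0$, and differentiation gives
$$\partial_se=DV_j^\delta(\Theta)\,e\,\partial_s\Sigma^j+[V_i^\delta,V_j^\delta](\Theta)\,\partial_t\Sigma^i\,\partial_s\Sigma^j.$$
By variation of constants,
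$$e=D\Theta\int\Theta^*[V_i^\delta,V_j^\delta]\,\partial_t\Sigma^i\,\partial_s\Sigma^j\,ds.$$
Put $Z_t^\delta=\Theta_{t,\delta}^{-1}(Y_t^\delta)$. Comparing the derivative of $\Theta_{t,\delta}(Z_t^\delta)$ with (1.1), we obtain
$$\partial_tZ^\delta=\Big(\sum_{i<j}\int_\delta^1\Theta_{t,\ell}^*K_{ij}^\delta\ P_{ij}(t,\ell)\,m_\delta(d\ell)+\Theta_{t,\delta}^*b^\delta+\varepsilon J_t\Big)(Z^\delta).\tag{4.1}$$
The last term comes from the straight segment:
$$J_t=-\sum_{i,j}\partial_tX^i(t,1)\,X^j(t,1)\int_0^1s\,\big(e^{sX(t,1)\cdot V^\delta}\big)^*K_{ij}^\delta\,ds.$$

STEP 2. Let $\chi$ denote a smooth compactly supported function, on $\mathbb R^d$ or on $\mathbb R^N$, equal to one on the ball of radius $R$. Set
$$w_{ij}(t,\ell)(z)=\chi(X(t,\ell))\,\chi(z)\,\Theta_{t,\ell}^*K^\delta_{ij}(z),\qquad\mathcal G_\delta(t)=\chi\cdot(\Theta^*_{t,\delta}b^\delta+\varepsilon J_t).$$
The weight is a function of the Gaussian element
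$$\gamma_t=(X(t,1),\partial_\ell B(t,\cdot))\in\mathbb R^d\times L^1([0,1];\mathbb R^d).$$
By $(\mathrm H_1)$ and Gronwall's lemma, each of its derivatives with respect to $z$ and $\gamma_t$ is bounded by $Ce^{C|\gamma_t|}$. Since $E|\gamma_t|\lesssim1+\int_0^1\ell^{H-1}d\ell$, Fernique's theorem bounds all moments of $e^{C|\gamma_t|}$ uniformly in $t$.

For a leg $g$ at $(t',\ell')$, Lemma 2.1 gives
$$|D_g\gamma_t|\lesssim\ell'^{1-H}+\ell'^{1-H}\int_0^1(\ell+\ell'+|t-t'|)^{2H-2}d\ell\lesssim\ell'^{1-H}(\ell'+|t-t'|)^{2H-1}.$$
If $g$ is a $\xi$-leg and $t'=t$, then $g$ is uncorrelated with every $\partial_\ell B(t,\ell)$, and the integral is absent. This proves (A2).

Because the $U_i$ commute, their flow along a path from $0$ to $x$ is $\Phi_x$. Hence $\Theta_{t,\ell}-\Phi_{X(t,\ell)}\to0$ in $C^\infty_{\rm loc}$, uniformly over bounded sets of $\gamma_t$. Together with the moment bounds, this gives (A3) with $A_{ij}(x,z)=\chi(x)\chi(z)\Phi_x^*K_{ij}(z)$. It also gives (A6), with $\mathcal G(t)=\chi\,\Phi_{X_t}^*b$ and $Z_0=\Phi_{-X_0}(y_0)$.

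Finally, splitting the integral at $\ell=\delta+r$ and using $3H<1$,
$$\varepsilon\int_\delta^1\ell^{H-1}(\ell+r)^{H-1+\beta}d\ell\lesssim\varepsilon(\delta+r)^{2H-1+\beta},\qquad\beta\in\{0,H\}.$$
So (A4) holds with $\varphi(r)=\varepsilon(\delta+r)^{2H-1}$. This function is bounded in $L^2([0,T])$ by the choice of $\varepsilon$, both for $H<\frac14$ and for $H=\frac14$.

STEP 3. We check (A5). The processes $\bar P_{ij}$ are stationary and mutually uncorrelated, with a common even covariance $C(u)$. By (A1), $|C(u)|\lesssim\varepsilon^2|u|^{4H-4}$, so $\int_{|u|>\eta}|C|\to0$ for each $\eta>0$. Also $|C|\lesssim\varphi^2$ on $[0,T]$. It is therefore enough to find the limit of $\int_{\mathbb R}C$.

The spectral density of $B^i$ is $c_H|\omega|^{-1-2H}$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. As a bilinear expression in $(B^i,B^j)$, the process $\bar P_{ij}$ has the symbol
$$\varepsilon\int_\delta^1\big(i\omega\,\hat\rho(\ell\omega)\,\partial_\ell\hat\rho(\ell\omega')-i\omega'\hat\rho(\ell\omega')\,\partial_\ell\hat\rho(\ell\omega)\big)\,d\ell.$$
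At $\omega'=-\omega$, this equals $i\varepsilon\omega(\hat\rho(\omega)^2-\hat\rho(\delta\omega)^2)$. Consequently,
$$\int_{\mathbb R}C(u)\,du=2\pi c_H^2\,\varepsilon^2\int_{\mathbb R}|\omega|^{-4H}\big(\hat\rho(\delta\omega)^2-\hat\rho(\omega)^2\big)^2d\omega.$$
For $H<\frac14$, this tends to $\kappa^2$ after the substitution $\omega\to\omega/\delta$. For $H=\frac14$, the last integral is $2|\log\delta|+O(1)$, and the limit is $4\pi c_H^2=\frac18$. Thus (A5) holds with $\Gamma=\frac12\kappa^2\,\mathrm{Id}$.

STEP 4. Theorem 3.2 now applies to the equation with cutoffs, and the bracket term in (3.1) vanishes. That equation agrees with (4.1) on the event where $\sup_{t,\ell}|X(t,\ell)|<R$ and its solution stays in the open ball of radius $R$. Its limit agrees in the same way with (1.4), written with $X$. Since the limit does not explode, the portmanteau theorem shows that this event has probability close to one for $R$ large and $\delta$ small. So $Z^\delta$ converges stably.

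Finally, $\sup_t|\gamma_t|<\infty$ almost surely, by the Hölder continuity of $B$. Hence $\Theta_{t,\delta}\to\Phi_{X_t}$ locally uniformly in space and uniformly in $t$. It follows that $Y^\delta_t=\Theta_{t,\delta}(Z_t^\delta)$ converges to the solution of (1.5). $\square$

*Proof of Corollary 1.2.* Let $\tau=(\varepsilon_\delta/\lambda_\delta)^2$ and $\delta'=\delta/\tau$. Both tend to zero, since $\tau\ge\varepsilon_\delta^2$. By self-similarity, $t\mapsto Y^\delta_{\tau t}$ solves (1.1) for a fractional Brownian motion smoothed at scale $\delta'$, with the fields $\tau^HV_i^\delta$ and $\tau b^\delta$. The brackets are $\tau^{2H}\lambda_\delta K^\delta_{ij}$, and $\tau^{2H}\lambda_\delta/\varepsilon_{\delta'}\to1$.

By Theorem 1.1, the rescaled process converges to the solution of $dY=\kappa\sum K_{ij}(Y)\circ dW^{ij}$. This equation does not explode, because its Itô coefficients have linear growth. Its solution is not constant. Thus $Y^\delta$ moves by an amount of order one in a time $\tau\to0$, which rules out tightness. $\square$

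*Proof of Corollary 1.3.* Let $k_a$ be the value of $k$ for the word $i_1\cdots i_a$. Let $y^a$ be $\varepsilon^{k_a}$ times the corresponding iterated integral, with $y^0=1$. Then
$$dy^a=\varepsilon^{k_a-k_{a-1}}y^{a-1}\,dB^{i_a}(t,\delta).$$
If $i_{a-1}\ne i_a$, then $k_a=k_{a-2}+1$. So the $a$th component of $[V_i^\delta,V_j^\delta]$ is
$$\varepsilon\,\big(\mathbf 1_{(i_{a-1},i_a)=(i,j)}-\mathbf 1_{(i_{a-1},i_a)=(j,i)}\big)\,y^{a-2},$$
and $(\mathrm H_1)$ holds. In the limit,
$$dy^a=\mathbf 1_{k_a=k_{a-1}}\,y^{a-1}\circ dB^{i_a}+\kappa\,\mathbf 1_{i_{a-1}\neq i_a}\,y^{a-2}\circ dW^{i_{a-1}i_a}.$$
Iterating this triangular system gives a sum over the ways of going from $0$ to $m$ by the permitted steps of length one and two. These are exactly the selections of size $k$, which yields the formula. Several words are handled by juxtaposing their systems.

Distinct selections have distinct exponents $(n_0,\dots,n_k)$. Hence, for fixed $s_1<\dots<s_k$, the kernel of the top chaos in $W$ is a nonzero polynomial in a nondegenerate Gaussian vector of increments of $B$. Almost surely, this continuous kernel does not vanish identically. For $k\ge1$, the limit is then, given $B$, a nonconstant element of a finite sum of chaoses, and so it has no atom. The case $k=0$ is obvious. $\square$

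## 5. Proof of Theorem 1.4

Let $\delta=1/n$, $\bar X_k=\frac12(X_{k/n}+X_{(k+1)/n})$ and $Z_k=\Phi_{-X_{k/n}}(Y_k^n)$. Then (1.6) becomes
$$Z_{k+1}=\Phi_{-\bar X_k}\circ R_n(\cdot,\xi_k,\zeta_k)\circ\Phi_{\bar X_k}(Z_k).$$
We work on the event where $|\xi_k|+|\zeta_k|\le\log n$ for all $k\le nT$. Its probability tends to one.

STEP 1. We turn the recursion into a differential equation. Hypothesis $(\mathrm H_2)$ says that $R_n$ agrees, up to $o(n^{-1})$, with the time-one flow of $n^{-1/2}F_n+n^{-1}G$. This property is preserved by conjugation. With cutoffs as in Section 4, we therefore consider the recursion $Z_{k+1}=Z_k+v_k(Z_k)$, where
$$v_k=\chi(\bar X_k)\,\chi\cdot\Big(n^{-1/2}\tilde F_n+n^{-1}\big(\tilde G+\tfrac12D\tilde F_n\,\tilde F_n\big)+o(n^{-1})\Big).$$
The tilde denotes the pullback by $\Phi_{\bar X_k}$, and the polynomials are evaluated at $(\xi_k,\zeta_k)$.

Interpolate $Z_k$ linearly. At time $t=(k+s)/n$ with $s\in[0,1)$, the interpolation follows the vector field
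$$n\,v_k\circ(\mathrm{id}+sv_k)^{-1}=nv_k-sn\,Dv_k\,v_k+o(1).$$
Write this field as $\mathcal F_\delta(t)+\mathcal G_\delta(t)$, where $\mathcal F_\delta(t)=\sqrt n\,\chi(\bar X_k)\,\chi\tilde F_n$. Outside the event above, set $\mathcal G_\delta=0$.

Up to a uniform $o(1)$, $\mathcal G_\delta$ is polynomial in $(\xi_k,\zeta_k)$ and affine in $s$, with coefficients that converge to continuous functions of $\bar X_k$. The stationary Gaussian sequence $(\xi_k,\zeta_k)$ is ergodic, and its law does not depend on $n$. Applying the ergodic theorem on time intervals where $X$ is nearly constant gives (A6). Where the cutoffs equal one,
$$\mathcal G_\delta=\tilde G+(\tfrac12-s)\,D\tilde F_n\,\tilde F_n+o(1),$$
so that $\mathcal G(t)=\Phi_{X_t}^*\bar G$ there.

STEP 2. We check the other assumptions. Let $m_\delta$ be the point mass $\sqrt n$ at $\ell=\delta$. For $k=\lfloor nt\rfloor$, take $\xi(t,\delta)=\xi_k$, $\zeta(t,\delta)=\zeta_k$ and
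$$w_\alpha(t,\delta)=\chi(\bar X_k)\,\chi\,\Phi^*_{\bar X_k}F_{\alpha,n}.$$
The vectors $\xi_k$ and $\zeta_k$ are odd and even about the middle of the step, hence independent. The condition $E[P_\alpha\mid\zeta_0]=0$ thus says precisely that each Wick monomial of $P_\alpha$ contains a $\xi$-leg.

Lemma 2.1 gives (A1), and (A3) is immediate. To get (A2), note that $\bar X_k=\int B\,d\mu$, where $\mu$ is the average of the unit masses at $k/n$ and $(k+1)/n$, minus $\rho(s)\,ds$. Let $g$ be a leg of step $k'$. In (2.1), the smooth part of $\mu$ contributes $O(\delta^{1-H})$ to $E[g\bar X_k]$. The two atoms contribute
$$O\big(\delta^{1-H}(\delta+\delta|k-k'|)^{2H-1}\big),$$
and their contribution is zero by symmetry when $g$ is a coordinate of $\xi_k$. The chain rule now gives (A2).

Assumption (A4) holds with $\varphi(r)=\sqrt n\,h(\delta,r)$, because $H<\frac12$. Finally,
$$E[\bar P_\alpha(t)\bar P_\beta(t')]=n\,c_{\alpha\beta}(\lfloor nt'\rfloor-\lfloor nt\rfloor),$$
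and $c_{\alpha\beta}(r)=O(|r|^{2H-2})$ is summable. This gives (A5) with the matrix $\Gamma$ of the statement.

We apply Theorem 3.2 and remove the cutoffs as in Step 4 of Section 4. Since pullbacks preserve brackets, the limit is the announced equation. $\square$

*Proof of Corollary 1.5.* We begin with a general observation. Suppose that one step of a scheme is a smooth map $S(\cdot;\Delta,\Delta')$, where $(\Delta,\Delta')=n^{-H}(\xi,\zeta)$. Assume that $S(\cdot;0,0)=\mathrm{id}$ and
$$S(\cdot;-\Delta,\Delta')=S(\cdot;\Delta,\Delta')^{-1}.$$
Then $R=\Phi_{-\Delta/2}\circ S\circ\Phi_{-\Delta/2}$ has the same symmetry. Let $\mathcal L(\Delta,\Delta')$ be the unique formal power series of vector fields whose time-one flow is $R$ to all orders. By uniqueness, $\mathcal L$ is odd in $\Delta$.

Suppose that $\mathcal L$ starts at degree $q\ge2$, and that $H=1/(2q)$. Then $(\mathrm H_2)$ holds with $G=0$ and with $F_n$ equal to $\sqrt n$ times the truncation of $\mathcal L$ at degree $2q$. The limit of $F_n$ is the term $\mathcal L_q(\xi,\zeta)$ of degree $q$.

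(a) Put $p_k=y_{2k}$ and $q_k=y_{2k+1}-\sigma(y_{2k})(B_{(k+1/2)/n}-B_{k/n})$. Then $p_0=q_0=y_0$, and $q_k-y_{2k+1}\to0$ uniformly. Let $V_1=(\sigma(q),0)$, $V_2=(0,\sigma(p))$ and $\Delta_\pm=(\Delta\pm\Delta')/2$. One step of $(p_k,q_k)$ is
$$S=e^{\Delta_+V_2}\circ e^{\Delta V_1}\circ e^{\Delta_-V_2},$$
which has the required symmetry. With $U=V_1+V_2$, a second-order expansion gives $\mathcal L_1=0$ and
$$\mathcal L_2=\tfrac12\xi\zeta\,[V_1,V_2],\qquad[V_1,V_2]=\big(-D\sigma(q)\sigma(p),\ D\sigma(p)\sigma(q)\big).$$
As $\xi\zeta=\sqrt n(\Delta_+^2-\Delta_-^2)$, we find
$$\sum_{r\in\mathbb Z}E[\xi_0\zeta_0\xi_r\zeta_r]=2\sum_{r\in\mathbb Z}(-1)^r\varrho(r)^2=\kappa_\star^2.$$
Only one vector field survives in the limit of $F_n$, so there is no bracket drift. This proves (a).

(b) The implicit step has a unique solution with probability tending to one. For $b=0$ it has the required symmetry, and comparison with the flow of $U=\sigma$ gives
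$$\mathcal L_1=\mathcal L_2=0,\qquad\mathcal L_3=\tfrac1{12}\,\xi^3\,D(D\sigma\,\sigma)\,\sigma.$$
The drift adds $n^{-1}b+o(n^{-1})$ to $R_n$, so $G=b$. Since $\sum_r\varrho(r)=0$,
$$\sum_{r\in\mathbb Z}E[\xi_0^3\xi_r^3]=\sum_{r\in\mathbb Z}\big(6\varrho(r)^3+9\varrho(r)\big)=\kappa_3^2,$$
and (b) follows. $\square$
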